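\documentclass{amsbook}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{section}{chapter}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\PSm}{PSm}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\frontmatter
\title{Fixed point sets and Smith equivalence for actions of Oliver groups on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
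\maketitle
\tableofcontents
\mainmatter

\chapter*{Introduction}

The first invariants of a smooth action of a finite group are its fixed point set and the representations normal to it. For actions on disks we know what these can be: Oliver \cite{Ol96} determined the possible fixed sets, and stably the possible normal bundles, for every finite group not of prime power order. For actions on spheres the problem has remained open. When the fixed set consists of two points it contains Smith's question \cite{Sm}, whether the two tangent representations must be isomorphic. (See \cite{AB} and \cite{Sa} for groups for which they must; see \cite{Pe} and \cite{CS} for groups for which they need not.)

We shall prove the analogue of Oliver's theorem for spheres when $G$ is an {\em Oliver group}, meaning that there is no series $P\trianglelefteq H\trianglelefteq G$ with $P$ and $G/H$ of prime power order and $H/P$ cyclic. These are the groups that can act on a disk without fixed points \cite{Ol75}, and they include all nonsolvable groups.

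The difficulty with spheres comes from the subgroups $N_p=O^p(G)$, the smallest normal subgroups of $p$-power index. The fixed set of $G$ is the fixed set of the $p$-group $G/N_p$ acting on a closed manifold, so we cannot add arbitrary representations to its normal bundle. We can hope to add those that are {\em $\cL$-free}, that is, have no nonzero vector fixed by any $N_p$. On the other hand, the known constructions use equivariant surgery, which asks that a $G$-manifold $Y$ satisfy a gap hypothesis: $\dim Y^P>2\dim Y^H$, or at least $\dim Y^P\geq 2\dim Y^H$, whenever $P<H$ and $P$ has prime power order. The strict inequalities can always be arranged by adding $\cL$-free representations only for the so-called gap groups. The symmetric group $S_5$ is not one of these.

Within these limits a good deal is known. Laitinen and Morimoto \cite{LM} showed that every Oliver group acts on a sphere with one fixed point. Morimoto and Pawa{\l}owski \cite{MP03} and Morimoto \cite{Mo08a} found the possible fixed sets for a family of groups that includes the perfect groups and the nilpotent Oliver groups, and the answer there is the same as for disks. As for Smith's question, two $\cL$-free representations that agree on Sylow subgroups are stably the tangent representations of an action on a sphere if $G$ is perfect \cite{LP}, if $G$ is a gap Oliver group \cite{PSo}, or if they satisfy the weak form of the gap hypothesis \cite{Mo12}. Representations that are not $\cL$-free have been realized for certain gap groups (\cite{Mo10}, \cite{Su}). Three questions are left. Can the gap hypothesis be dropped? What is the exact condition on the fixed set and its normal bundle for a general Oliver group? Are the closed manifolds that occur as fixed sets on spheres always those that occur on disks? We answer all three.

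In Chapter~1 we prove an embedding theorem (Theorem~\ref{thm:embedding}). Smith theory forces the tangent bundle of a $G$-disk to be stably trivial, and trivial at $p$ as a bundle for each Sylow $p$-subgroup. We call such bundles {\em Sylow trivial}. We show that every closed $G$-manifold $X$ that has a fixed point and a Sylow trivial tangent bundle embeds in a $G$-sphere with the same fixed set as $X$. Its normal bundle is a product with $\cL$-free fiber, and no gap hypothesis is needed.

In Chapter~2 we deduce the criterion (Theorem~\ref{thm:criterion}). Apart from a degenerate class of actions, a closed manifold $F$ with a given normal bundle occurs stably on a sphere exactly when $F$ is the fixed set of closed $G/N_p$-manifolds whose tangent bundles, with the given normal bundle, fit into one Sylow trivial $G$-bundle. For $\cL$-free normal bundles this is just Oliver's condition.

We then turn to Smith's question. We remove the gap hypothesis from the realization theorem quoted above. We also compute the primary Smith set of every Oliver group whose Sylow $2$-subgroups are not normal and for which $G/N_2$ is elementary abelian (Theorem~\ref{thm:smith}):
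\[
 \PSm(G)=\{x\in RO(G)\mid \text{$x$ vanishes on Sylow subgroups and $x^{N_2}=0$}\}.
\]
Finally, we show that the fixed sets of $S_5$ on spheres are exactly the fixed sets of involutions on closed manifolds of constant dimension with vanishing rational Pontryagin classes (Theorem~\ref{thm:S5}). It follows that $\CP^2$ is the fixed set of an action of $S_5$ on a disk, but not of any action on a sphere.

\subsection*{Relation to earlier work}
Our one use of equivariant surgery is through the theorem of Laitinen and Morimoto. We use their spheres fiberwise, to remove unwanted fixed points from a tubular neighborhood of a closed submanifold. This takes the place of the deleting-inserting theorems of \cite{Mo98} and \cite{Mo12}. Morimoto has related one fixed point actions to Smith equivalence in \cite{Mo15} and \cite{Mo16}.

Several other steps adapt known methods. The construction of contractible complexes carrying prescribed bundles follows Oliver (\cite{Ol75}, \cite{Ol96}), and the use of several copies of a complex to remove a finiteness obstruction appears in \cite{MP99a}. Equivariant thickening is due to Edmonds and Lee \cite{EL} and Pawa{\l}owski \cite{Pa}. Lemma~\ref{lem:subtract} is a form of the bundle subtraction of \cite{MP99b}. Proposition~\ref{prop:closing} is an explicit form of multiplication by an element of the Burnside ring, which is done in \cite{LM} using Petrie's transversality construction. Real projective spaces were used to produce Smith equivalences in \cite{Mo10}. We give proofs of the versions we need, because we must keep control of the points fixed by the $N_p$.

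\chapter{Actions on Spheres}

\section*{Introduction}

Let $X$ be a closed $G$-manifold. Our plan is to put many copies of $X$ into a compact contractible $G$-manifold having no other fixed points, to double that manifold, and then to remove the fixed points of all the copies but one. Since we may use as many copies as we like, the usual numerical obstructions give us no trouble.

Throughout, $G$ is a finite Oliver group, $p$ and $q$ are primes dividing $|G|$, and $G_p$ is a Sylow $p$-subgroup. Manifolds and actions are smooth, corners are rounded without comment, and the components of a manifold may have different dimensions. A compact $G$-manifold is a finite $G$-CW complex by \cite{Il}. Representations are real and finite-dimensional. We write $kV$ for the sum of $k$ copies of $V$, we write $D(V)$ and $S(V)$ for its disk and sphere, and we use the same letter for $V$ and for a product bundle with fiber $V$.

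\section{Large subgroups}

\begin{definition}
Let $N_p$ be the smallest normal subgroup of $G$ of $p$-power index.
\begin{enumerate}
\item A subgroup of $G$ is {\em large} if it contains some $N_p$.
\item A representation of $G$, or an actual or virtual $G$-bundle over a space with trivial action, is {\em $\cL$-free} if its $N_p$-fixed part is zero for every $p$.
\item Let $R=(\Real[G]-\Real)-\bigoplus_p(\Real[G/N_p]-\Real)$.
\end{enumerate}
\end{definition}

If $p\neq q$, then $N_pN_q=G$. So a nontrivial irreducible representation either factors through exactly one $G/N_p$ or is $\cL$-free, and $R$ is the $\cL$-free part of the regular representation. It is the representation called $V(G)$ in \cite{LM}.

Say that a group is {\em cyclic mod $p$} if it has a normal $p$-subgroup with cyclic quotient. No such subgroup of $G$ is large. Otherwise some $N_q$ would be cyclic mod $p$ and $G$ would not be an Oliver group.

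The next two lemmas are essentially contained in \cite{LM}.

\begin{lemma}\label{lem:R}
Let $H\leq G$.
\begin{enumerate}
\item If $H$ is not large, then $H$ is the isotropy group of a nonzero vector in $R$.
\item An irreducible representation $\sigma$ of $H$ occurs in $\res_H R$ unless some $N_p$ is contained in $H$ and acts trivially on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to show that $\dim R^H>\dim R^K$ when $H<K$. Let $N=\bigcap N_p$, so that $G/N=\prod G/N_p$. Put $a_p=[G:HN_p]$ and $c=[N:N\cap H]$, and define $b_p\leq a_p$ and $d\leq c$ in the same way using $K$. Then $[G:H]=c\prod a_p$ and
\[
 \dim R^H-\dim R^K=c\prod a_p-d\prod b_p-\sum(a_p-b_p).
\]
Changing one factor at a time, we see that $\prod a_p-\prod b_p\geq\sum(a_p-b_p)$, with strict inequality if $a_p>b_p$ and $a_q>1$ for some $p\neq q$. This settles the case $c>d$. If $c=d$, then $a_p>b_p$ for some $p$, and we are done if $c>1$. If $c=d=1$, then $H$ contains $N$ but not $N_p$, so $a_q>1$ for some $q\neq p$.

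Part (2) follows from (1) if $\sigma$ is trivial. Otherwise, at most one of the subgroups $H\cap N_p$ acts trivially on $\sigma$, because any two of them generate $H$. The multiplicity of $\sigma$ in $R$ is therefore a positive multiple of $[G:H]$ or, if there is such a $p$, of $[G:H]-[G:HN_p]$. The latter vanishes only if $N_p\leq H$.
\end{proof}

\begin{lemma}\label{lem:burnside}
\begin{enumerate}\item[]
\item Let $\phi$ be an integer-valued function on the conjugacy classes of subgroups of $G$ that vanishes on large subgroups. There is a finite $G$-complex $C$ with no large isotropy groups such that $\chi(C^H)=|G|\phi(H)$ for all $H$.
\item There are finite $G$-sets $S_+$ and $S_-$ such that $S_+^G$ is a point, $S_-^G$ is empty, and $S_+\cong S_-$ as $H$-sets whenever $H$ is not large.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify an element of the Burnside ring $A(G)$ with the function counting its fixed points. We use two standard facts (\cite{Dr}, \cite[Ch.~1]{tD}). First, $A(G)$ contains $|G|$ times any integer-valued function. Second, the characteristic function of the set of subgroups $H$ with $O^p(H)=N_p$, which are the subgroups containing $N_p$, lies in $A(G)_{(p)}$.

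For (1), the element $|G|\phi$ is an integer combination of orbits $G/H$ with $H$ not large. We realize $[G/H]$ by the orbit itself and $-[G/H]$ by its product with a wedge of two circles.

For (2), consider the values at $G$ of those elements of $A(G)$ that vanish on all subgroups that are not large. These values form an ideal of $\Z$ containing $|G|$ and, for each $p$, an integer prime to $p$. So one such element has value $1$ at $G$. Write it as $[S_+]-[S_-]$ with no orbit type in common.
\end{proof}

The following is the main theorem of \cite{LM}, with the tangent representations that its construction provides. (See also \cite{Mo98} and \cite{Mo12}.)

\begin{theorem}[Laitinen--Morimoto]\label{thm:LM}
For arbitrarily large integers $m$, there is an action of $G$ on a standard sphere with exactly one fixed point, at which the tangent representation is $mR$.
\qed
\end{theorem}

Call such an integer $m$ {\em admissible}, and let $\Delta_m$ be the complement of an open linear disk about the fixed point. Then $\Delta_m^G=\emptyset$ and $\partial\Delta_m=S(mR)$. By the disk theorem of Palais and Cerf, there is a nonequivariant diffeomorphism $\Delta_m\to D(mR)$ that is the identity on the boundary.

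\section{Sylow trivial bundles}

\begin{definition}\label{def:sylow}
Let $Z$ be a finite $G$-complex. A class $\eta\in KO_G(Z)$ is {\em Sylow trivial, with model $V\in RO(G)$,} if
\begin{enumerate}
\item $\eta-V$ restricts to $0$ in $KO(Z)$, and
\item for each $p$, $\eta-V$ restricts to an element of finite order prime to $p$ in $KO_{G_p}(Z)$.
\end{enumerate}
A $G$-vector bundle is Sylow trivial if its class is.
\end{definition}

We may replace the model with any element of $RO(G)$ having the same restrictions to the Sylow subgroups. In particular, if $z\in Z^G$, we may take the fiber $\eta_z$ as the model. When $G$ acts trivially on $Z$, Sylow triviality is the condition in \cite[Theorem~0.1]{Ol96}. Its source is the following observation from that paper.

\begin{lemma}\label{lem:acyclic}
Let $P$ be a $p$-group, let $Z$ be a finite contractible $P$-complex, and let $z\in Z^P$. If $\eta\in KO_P(Z)$, then $\eta-\eta_z$ has finite order prime to $p$.
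\end{lemma}

\begin{proof}
By Smith theory each $Z^H$ is $\Fp$-acyclic, hence $\Z_{(p)}$-acyclic. The cellular chains of $(Z,z)$, localized at $p$, are therefore a bounded acyclic complex of projective coefficient systems. So the Bredon cohomology of $(Z,z)$ vanishes with any $p$-local coefficients, and the Atiyah--Hirzebruch spectral sequence gives $KO_P(Z,z)_{(p)}=0$.
\end{proof}

To go in the other direction we factor a Sylow trivial class through a space with acyclic fixed sets. Let $\mathbf K$ be the infinite loop $G$-space representing $KO_G$, so that $\pi_i(\mathbf K^H)=KO_H^{-i}(*)$.

\begin{proposition}\label{prop:B}
Let $\eta\in KO_G(Z)$ be Sylow trivial with model $V$. The map $Z\to\mathbf K$ classifying $\eta-V$ factors through a based $G$-space $B$ such that
\begin{enumerate}
\item $B$ is nonequivariantly weakly contractible, and
\item for every $p$-subgroup $P$, $B^P$ is a connected infinite loop space whose homotopy groups are finite of order prime to $p$.
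\end{enumerate}
In particular, $B^P$ is $\Fp$-acyclic.
\end{proposition}

\begin{proof}
Let $k_p$ be the order of $\res_{G_p}(\eta-V)$. The integers $|G|$ and $k_p[G:G_p]$ have no common prime factor, so there is an element
\[
 a=n_0\Real[G]+\sum_p n_pk_p\Real[G/G_p]\in RO(G)
\]
of dimension $1$. Multiplication by $\Real[G/H]$ is $\ind_H^G\res_H$, hence $a(\eta-V)=0$. Let $B$ be the homotopy fiber of the infinite loop $G$-map $\mathbf K\to\mathbf K$ given by multiplication by $a$. The factorization exists, and (1) holds because $\dim a=1$.

Let $P$ be a $p$-subgroup. In $RO(P)$ we have
\[
 (a-1)^{|P|}\equiv\psi^{|P|}(a-1)=0\pmod p,
\]
so $a$ is a unit in $RO(P)_{(p)}$. Its kernel and cokernel on each of the finitely generated groups $KO_P^{-i}(*)$ are thus finite of order prime to $p$. The same is then true of each $\pi_i(B^P)$.

It remains to see that $\pi_0(B^P)=0$. The kernel of $a$ on $RO(P)$ vanishes because $RO(P)$ is torsion free. The group $KO_P^{-1}(*)$ has one summand $\Z/2$ for each irreducible representation of real type. If $p=2$, the cokernel of $a$ on this group has odd order, so vanishes. If $p$ is odd, only the trivial representation has real type, restriction to the trivial group is an isomorphism on $KO_P^{-1}(*)$, and $a$ acts as the identity.
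\end{proof}

\section{Contractible complexes}

\begin{proposition}\label{prop:complex}
Let $A$ be a finite contractible $G$-complex, let $X$ be a finite $G$-complex, and let $\eta\in KO_G(A\sqcup X)$ be Sylow trivial. There are an integer $s\geq1$ and a finite contractible $G$-complex $Z$ with the following properties.
\begin{enumerate}
\item $Z$ is obtained from the disjoint union of $A$ and $s$ copies of $X$ by attaching cells $G/H\times D^i$ with $H$ not large.
\item The class given by $\eta$ on $A$ and on each copy of $X$ extends over $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f\colon A\sqcup X\to B$ as in Proposition~\ref{prop:B}. We shall extend $f$ over every cell we attach, which gives (2).

By Lemma~\ref{lem:burnside} there is a finite complex $C$ with no large isotropy groups such that $\chi(C^H)=-|G|\chi(X^H)$ whenever $H$ is not large. We start by letting $Z$ be the disjoint union of $A$, $C$, and $|G|$ copies of $X$, sending $C$ to the basepoint of $B$. By Smith theory and the Lefschetz formula, $\chi(A^H)=1$ when $H$ is cyclic mod $p$. Therefore
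\[
 \chi(Z^H)=1\quad\text{if $H$ is cyclic mod some $p$ and not of prime power order.}\tag{$*$}
\]
This remains true when we attach cells whose isotropy groups have prime power order.

{\em Subgroups of prime power order.}
We run through the conjugacy classes of nontrivial subgroups $P$ of prime power order, in decreasing order of $|P|$. If $P$ is a $p$-group, we attach cells $G/P\times D^i$ to make $Z^P$ $\Fp$-acyclic. This does not disturb the fixed sets already treated.

Let $W=N_G(P)/P$ and choose $n\geq\max(2,\dim Z^P)$. Because $B^P$ is connected with finite homotopy groups, we can make $f^P\colon Z^P\to B^P$ $n$-connected by attaching finitely many cells of dimension at most $n$. We attach their $G$-orbits; the additional translates do not lower the connectivity of $f^P$. The reduced mod $p$ homology of $Z^P$ is now concentrated in the $\Fp W$-module $K=H_n(Z^P;\Fp)$. We claim that $K$ is free.

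Let $W_p$ be a Sylow $p$-subgroup of $W$. If $W_p\neq1$, the set of points of $Z^P$ where $W_p$ does not act freely is a union of subcomplexes $Z^{P'}$ with $P'$ a $p$-group properly containing $P$. These subcomplexes and their intersections are $\Fp$-acyclic, hence so is their union. The chains of $Z^P$ relative to that union give an exact sequence
\[
 0\to K\to C_n\to\cdots\to C_0\to0
\]
with each $C_i$ free over $\Fp W_p$. Thus $K$ is projective over $\Fp W_p$, and so over $\Fp W$.

Now let $w\neq1$ be an element of $W$ of order prime to $p$, and let $H\leq N_G(P)$ be the preimage of $\langle w\rangle$. Computing with the cellular chains of $Z^P$, which are permutation modules, we see that the Brauer character of $K$ at $w$ is $(-1)^n(\chi(Z^H)-1)$. This is $0$ by $(*)$. Projective modules are determined by their Brauer characters, so $K^{|W|}\cong(\Fp W)^{\dim K}$. The projective cover of the trivial module occurs once in $\Fp W$. Hence $|W|$ divides $\dim K$, and $K$ is free by the Krull--Schmidt theorem.

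The Hurewicz map
\[
 \pi_{n+1}(f^P)\to H_{n+1}(f^P;\Fp)\cong K
\]
is onto. Attaching cells $G/P\times D^{n+1}$ along lifts of the elements of a basis of $K$ makes $Z^P$ $\Fp$-acyclic, and $f$ extends over these cells.

{\em The trivial subgroup.}
Since $B$ is weakly contractible, $f$ extends over any free cells. We attach free cells until $Z$ is $n$-dimensional and $(n-1)$-connected for some $n\geq3$. Then $K=H_n(Z;\Z)$ is a free abelian group, and the argument above shows that $K/pK$ is projective over $\Fp G_p$ for every $p$. So $K$ is a projective $\Z G$-module \cite{Ri}. The group $\tilde K_0(\Z G)$ is finite \cite{Sw}, hence $K^r$ is stably free for some $r\geq1$.

Replace $Z$ with the union of $r$ copies of $Z$ along $A$. As $A$ is contractible, the result is $(n-1)$-connected and $n$-dimensional with $n$th homology $K^r$, and it still maps to $B$. We attach free $n$-cells trivially to make this module free, then attach free $(n+1)$-cells along a basis. This gives the required complex, with $s=r|G|$.
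\end{proof}

\section{Thickening}

\begin{proposition}\label{prop:thicken}
Let $U$ be a compact $G$-manifold and let $Z$ be obtained from $U$ by attaching finitely many cells $G/H\times D^i$ with $H$ not large. Suppose that $[TU]$ extends to a class $\xi\in KO_G(Z)$. Then, for all sufficiently large $k$, there is a compact $G$-manifold $U'$, $G$-homotopy equivalent to $Z$, that contains $U\times D(kR)$ in codimension $0$ and has no $G$-fixed points outside it.
\end{proposition}

\begin{proof}
We show in addition that $[TU']$ corresponds to $\xi+kR$. With this addition it suffices to treat a single cell. Note that every irreducible representation of $H$ occurs in $R$, by Lemma~\ref{lem:R}. If $i=0$, the fiber of $\xi+kR$ at the new point is therefore an actual $H$-representation $W$ for large $k$, and we add a disjoint copy of $G\times_HD(W)$.

Let $i>0$. We may assume that the attaching map is given by a smooth map $\phi\colon S^{i-1}\to\Int U^H$. Write $\xi=[E]-[W_0]$, where $W_0$ is a representation of $G$, and, enlarging $E$ and $W_0$ if necessary, fix an isomorphism $E|U\cong TU\oplus W_0$.

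By Lemma~\ref{lem:R}, $S(kR)^H$ contains a small open ball disjoint from its translates by elements outside $H$. For large $k$ we may choose an embedding $j$ of $S^{i-1}$ in this ball. Then $(\phi,j)$ determines an embedding
\[
 G/H\times S^{i-1}\to U\times S(kR)\subset\partial(U\times D(kR)).
\]
Let $\nu$ be the normal $H$-bundle of $S^{i-1}$ in this boundary. The tangent bundle of $U\times D(kR)$ restricts on $S^{i-1}$ to $TS^{i-1}\oplus\Real\oplus\nu=\Real^i\oplus\nu$. An $H$-trivialization of $E$ over $D^i$ thus gives a trivialization of $\Real^i\oplus\nu\oplus W_0$.

The $H$-bundle $\nu$ amounts to one real, complex, or quaternionic bundle for each irreducible representation of $H$, and the ranks of all of these tend to infinity with $k$. For large $k$ they are in the stable range. Our trivialization is then homotopic to the sum of the identity on $\Real^i\oplus W_0$ and a trivialization $\nu\cong S^{i-1}\times W$, for some representation $W$ of $H$. We use the latter to attach the handle $G\times_H(D^i\times D(W))$ to $U\times D(kR)$. The resulting manifold $U'$ is $G$-homotopy equivalent to $Z$, and the bundles $TU'\oplus W_0$ and $E\oplus kR$ correspond because their clutching maps are homotopic. The handle has no $G$-fixed points.
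\end{proof}

\section{The embedding theorem}

\begin{lemma}[Deletion]\label{lem:delete}
Let $Y$ be a $G$-manifold and let $X\subset\Int Y$ be a closed invariant submanifold with normal bundle $X\times mR$, where $m$ is admissible. Then there is an action of $G$ on the same manifold $Y$ that agrees with the given one outside a tubular neighborhood of $X$ and has fixed set $Y^G-X^G$.
\end{lemma}

\begin{proof}
Replace the tubular neighborhood $X\times D(mR)$ with $X\times\Delta_m$. These have the same boundary as $G$-manifolds, and are nonequivariantly diffeomorphic relative to that boundary. The first has fixed set $X^G$ and the second has no fixed points.
\end{proof}

\begin{theorem}[Embedding]\label{thm:embedding}
Let $X$ be a closed $G$-manifold such that $X^G\neq\emptyset$ and $TX$ is Sylow trivial. For every sufficiently large admissible $m$, there is an action of $G$ on a standard sphere $Y$ that contains $X$ as an invariant submanifold with normal bundle $X\times mR$, and has $Y^G=X^G$.
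\end{theorem}

\begin{proof}
Let $V$ be the tangent representation at a point of $X^G$, fix an admissible $m_0$, and let
\[
 A=\Delta_{m_0}\times D(V)\qquad\text{and}\qquad X'=X\times D(m_0R).
\]
The bundle $T\Delta_{m_0}$ restricts to $m_0R$ on the boundary, which contains a $G_p$-fixed point for every $p$ by Lemma~\ref{lem:R}. It follows from Lemma~\ref{lem:acyclic} that the tangent bundle of $A\sqcup X'$ is Sylow trivial with model $V+m_0R$.

Apply Proposition~\ref{prop:complex} to $A$ and $X'$, and then Proposition~\ref{prop:thicken} with $k=m-m_0$. We get a compact contractible $G$-manifold $U$ whose interior contains $s$ disjoint copies of $X$, each with normal bundle $X\times mR$. These copies contain all of $U^G$, because $A^G$ is empty.

Let $Y=\partial(U\times I)$ be the double of $U$. It is simply connected, so $U\times I$ is a disk by the $h$-cobordism theorem and $Y$ is a standard sphere. Its fixed points lie in $2s$ disjoint copies of $X$, each with normal bundle $X\times mR$. We apply Lemma~\ref{lem:delete} to all but one of them.
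\end{proof}

\chapter{Fixed Point Sets and Smith Equivalence}

\section*{Introduction}

The embedding theorem replaces the problem of constructing spheres with that of constructing closed manifolds. We now show that only the parts of those manifolds fixed by the $N_p$ need be closed. That leaves a problem about $p$-groups, which we solve in the cases described in the introduction. In this chapter $F$ always denotes a nonempty closed manifold.

\section{Closing up a manifold}

\begin{proposition}\label{prop:closing}
Let $M$ be a compact $G$-manifold with no large isotropy groups on its boundary. There are a closed $G$-manifold $X$ and a $G$-map $\pi\colon X\to M$ such that $[TX]=\pi^*[TM]$ in $KO_G(X)$ and $\pi$ carries a neighborhood of $X^G$ diffeomorphically onto a neighborhood of $M^G$.
\end{proposition}

\begin{proof}
We first describe a folding construction. Let $Y$ be a closed $G$-manifold and let $K\subset O\subset Y$ be invariant subsets, with $K$ compact and $O$ open. Suppose given a $G$-map $O\to G/H$ with $H$ not large. Using a regular value of an invariant function, choose a compact invariant submanifold $T\subset O$ of codimension $0$ with $K\subset\Int T$, and let $Y_0=Y-\Int T$.

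Let $S_+$ and $S_-$ be as in Lemma~\ref{lem:burnside}. An $H$-bijection between them gives a $G$-bijection $G/H\times S_+\to G/H\times S_-$ over $G/H$. This pulls back to a $G$-diffeomorphism $\partial T\times S_+\to\partial T\times S_-$ over $\partial T$. We use it to form the closed $G$-manifold
\[
 Y'=(Y_0\times S_+)\cup(Y_0\times S_-).
\]
The projection $\pi\colon Y'\to Y$ misses $K$. Since $T^G$ and $S_-^G$ are empty and $S_+^G$ is a point, $\pi$ identifies neighborhoods of the $G$-fixed sets.

The bundle $TY'$ is obtained from the pullbacks of $TY$ to the two halves by clutching with the reflection in the normal line to $\partial T$. Add a line bundle clutched by $-1$. This line bundle is trivial, and the sum is clutched by a rotation through the angle $\pi$ in a trivial plane bundle. That rotation is equivariantly homotopic to the identity, so $TY'\oplus\Real\cong\pi^*TY\oplus\Real$.

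Now let $Y$ be the double of $M$. By the slice theorem we can cover $\partial M\subset Y$ by finitely many sets $K_i\subset O_i$ of the kind just considered. We fold for each $i$ in turn, at each stage using the preimages of $K_i$ and $O_i$. The result is a closed $G$-manifold mapping to $Y-\partial M$. The part lying over one copy of $M$ is a union of components, and we take it to be $X$.
\end{proof}

\section{Fixed point data}

\begin{definition}
Let $\nu$ be a $G$-vector bundle over $F$ with $\nu^G=0$.
\begin{enumerate}
\item A $G$-manifold $X$ {\em stably realizes} $(F,\nu)$ if $X^G$ is diffeomorphic to $F$, with normal bundle $\nu\oplus kR$ for some $k\geq0$.
\item An action of $G$ on a homotopy sphere is {\em nondegenerate} if each Sylow subgroup fixes a point whose isotropy group is not large.
\end{enumerate}
\end{definition}

When $G$ is perfect, nondegeneracy is the customary assumption that no Sylow subgroup has the same fixed set as $G$.

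\begin{theorem}[Realization]\label{thm:criterion}
Let $G$ be an Oliver group and let $\nu$ be a $G$-vector bundle over $F$ with $\nu^G=0$. The following are equivalent.
\begin{enumerate}
\item $(F,\nu)$ is stably realized by a nondegenerate action on a homotopy sphere.
\item For each $p$ there is a closed $G/N_p$-manifold $M_p$ with fixed set $F$, and over the union $M$ of the $M_p$ along $F$ there is a Sylow trivial $G$-vector bundle $E$, with isomorphisms
\[
 E|F\cong TF\oplus\nu\oplus kR\qquad\text{and}\qquad (E|M_p)^{N_p}\cong TM_p
\]
that all give the same identification of $(E|F)^G$ with $TF$.
\item $(F,\nu)$ is stably realized by a compact $G$-manifold with Sylow trivial tangent bundle and no large isotropy groups on its boundary.
\item $(F,\nu)$ is stably realized by a closed $G$-manifold with Sylow trivial tangent bundle.
\end{enumerate}
When these conditions hold, the sphere in (1) may be taken to be standard.
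\end{theorem}

\begin{proof}
To show that (1) implies (2), let $Y$ be the homotopy sphere, let $M_p=Y^{N_p}$, and let $E=TY|M$. For each $p$ there is a $G_p$-fixed point outside $M$. The complement of a small open disk about that point is a compact contractible $G_p$-manifold containing $M$. By Lemma~\ref{lem:acyclic}, $E$ is Sylow trivial, with model its fiber at any point of $F$.

To show that (2) implies (3), let $\nu'=\nu\oplus kR$ and $\nu_p=\nu^{N_p}$, and write $E|M_p=TM_p\oplus\zeta_p$. Then $\nu_p$ is identified with the normal bundle of $F$ in $M_p$, and $\zeta_p|F$ with the complement of $\nu_p$ in $\nu'$. Choose a tubular neighborhood $D(\nu_p)\subset M_p$, and over it identify $\zeta_p$ with the pullback of $\zeta_p|F$. The submanifolds $S(\nu_p)$ of $S(\nu')$ are disjoint, so they have disjoint tubular neighborhoods $D(\zeta_p|S(\nu_p))$. Along these we attach to $D(\nu')$ the disk bundles
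\[
 D(\zeta_p|(M_p-\Int D(\nu_p))).
\]
The resulting compact manifold $X$ contains $M$ in its interior as a $G$-deformation retract, and $TX|M\cong E$. Further, $X^{N_p}=M_p$, because $\zeta_p^{N_p}=0$ and $N_p$ fixes no point of $M_q-F$ when $q\neq p$. So $\partial X$ has no large isotropy groups.

That (3) implies (4) is Proposition~\ref{prop:closing}. That (4) implies (1), with a standard sphere, is Theorem~\ref{thm:embedding}. The action given there is nondegenerate because it contains a copy of $R$, in which each $G_p$ is an isotropy group.
\end{proof}

\begin{corollary}\label{cor:Lfree}
If $\nu$ is $\cL$-free, then $(F,\nu)$ is stably realized by a nondegenerate action on a sphere if and only if $TF\oplus\nu$ is Sylow trivial.
\end{corollary}

\begin{proof}
The condition is necessary by (2). If it holds, $D(\nu)$ satisfies (3).
\end{proof}

\begin{example}
Let $G=S_5$. Then $R$ has dimension $118$ and a transposition fixes a subspace of dimension $59$. The standard $4$-dimensional representation $V$ is $\cL$-free and a transposition fixes a hyperplane in it. For every $j$, the corollary gives a one fixed point action on a sphere with tangent representation $jV\oplus mR$. The dimension of the fixed set of a transposition exceeds half that of the sphere by $j$, so even the weak gap hypothesis fails by as much as we please.
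\end{example}

\begin{corollary}\label{cor:subgroups}
If $F$ is the fixed set of a nondegenerate action on a sphere of an Oliver subgroup $H\leq G$, then it is the fixed set of such an action of $G$. In particular, if $G$ has a perfect subgroup with a dihedral subquotient of order $2pq$, $p\neq q$, then every $F$ is the fixed set of an action of $G$ on a sphere.
\end{corollary}

\begin{proof}
Let $X$ be a closed $H$-manifold with $X^H=F$ and $TX$ Sylow trivial with model $V$. The closed $G$-manifold $X'=\Map_H(G,X)$ has fixed set $F$. If $e\colon X'\to X$ is evaluation at the identity, then
\[
 [TX']-\ind_H^GV=\ind_H^Ge^*([TX]-V).
\]
The double coset formula shows that $TX'$ is Sylow trivial, and the first statement follows from the theorem.

If $H$ is perfect and has a dihedral subquotient of order $2pq$, then every closed manifold is the fixed set of an action of $H$ on a disk \cite{Ol96}. Its normal bundle is $\cL$-free because $H$ is perfect. Lemma~\ref{lem:acyclic} and Corollary~\ref{cor:Lfree} then give a nondegenerate action of $H$ on a sphere with the same fixed set.
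\end{proof}

The second statement applies, for example, to every finite group containing $A_7$.

In practice we find the bundle $E$ of the theorem first as a virtual bundle. The following lemma allows us to make it an actual one.

\begin{lemma}\label{lem:subtract}
Let $M$ be a closed $G/N_p$-manifold with fixed set $F$. Let $\delta\in KO_G(M)$ be such that $\delta^{N_p}=0$ and $\delta|F$ is $\cL$-free. Then, for large $k$, $\delta+kR$ is the class of a $G$-vector bundle $\zeta$, and $S(\zeta)$ has no large isotropy groups.
\end{lemma}

\begin{proof}
Since $R$ contains every irreducible $\cL$-free representation, after adding a multiple of $R$ to $\delta$ we may assume that $\delta|F$ is the class of a bundle $\zeta_0$. We can then write $\delta=[E]-[W]$, with $W$ a representation and $E|F\cong\zeta_0\oplus W$. Discarding $N_p$-fixed parts, we may assume that $E^{N_p}=0$ and $W^{N_p}=0$.

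We extend the bundle monomorphism $W\to E\oplus kR$ from $F$ to $M$ one cell at a time. The isotropy group $H$ of a cell outside $F$ contains $N_p$ and no other $N_q$. By Lemma~\ref{lem:R}, every irreducible summand of $\res_HW$ occurs in $R$. The space of $H$-monomorphisms from $W$ to a fiber of $E\oplus kR$ is therefore a product of Stiefel manifolds whose connectivity tends to infinity with $k$. So the extension exists for large $k$, and we let $\zeta$ be its cokernel.

Counting dimensions, we see that $\zeta^{N_p}=0$ and that $\zeta|F$ is $\cL$-free. A point of $\zeta$ fixed by $N_q$, $q\neq p$, must lie over $F$, so the last claim follows.
\end{proof}

\section{Smith equivalence}

\begin{definition}
The {\em Smith set} $\Sm(G)\subset RO(G)$ consists of the differences $T_aY-T_bY$, where $Y$ is a homotopy sphere with an action of $G$ and $Y^G=\{a,b\}$. Let $RO(G)_{\cP}$ be the group of elements restricting to zero on every Sylow subgroup. The {\em primary Smith set} is $\PSm(G)=\Sm(G)\cap RO(G)_{\cP}$.
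\end{definition}

If $G$ has no element of order $8$, then $\Sm(G)=\PSm(G)$ by \cite{AB} and \cite{Sa}; see \cite[\S0.1]{PSo}. We begin with some algebra.

\begin{lemma}\label{lem:y}
Suppose that $G$ has a Sylow $2$-subgroup that is not normal, and let $p$ be odd. There is an element $y\in RO(G)_{(2)}$ with $\res_{G_2}y=0$ and $y^{N_p}=1$.
\end{lemma}

\begin{proof}
The group $G/O_2(G)$ has even order and no nontrivial normal $2$-subgroup. By Baer's theorem \cite[Ch.~2]{Is}, an involution in it inverts an element of odd prime order $q$. So some subgroup $H\leq G$ maps onto the dihedral group of order $2q$. Let $\epsilon$ be the nontrivial one-dimensional representation of that dihedral group and let $\lambda$ be a faithful two-dimensional one. The character of $1+\epsilon-\lambda$ vanishes on $2$-elements. Hence $y_0=\ind_H^G(1+\epsilon-\lambda)$ satisfies $\res_{G_2}y_0=0$ and $\dim y_0^G=1$.

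The nontrivial irreducible representations of $Q=G/N_p$ have even dimension, so $d=\dim y_0^{N_p}$ is odd. Let $u=\Real[Q]/|Q|$ and
\[
 y=1-u+uy_0/d.
\]
Since $G_2\leq N_p$, we have $\res_{G_2}u=1$ and $\res_{G_2}y=0$. Since $uy_0^{N_p}=du$, we have $y^{N_p}=1$.
\end{proof}

\begin{proposition}\label{prop:onepoint}
Suppose that $G$ has a Sylow $2$-subgroup that is not normal, and let $V$ be a representation with $V^{N_2}=0$. Then the pair $(*,V)$ satisfies the conditions of Theorem~\ref{thm:criterion}.
\end{proposition}

\begin{proof}
Condition (3) is preserved by products, and holds if $V$ is $\cL$-free. So we may assume that $V$ is a representation of $Q=G/N_p$, with $p$ odd and $V^Q=0$.

Let $M$ be the real projective space of $V\oplus\Real$, with tautological line bundle $L$. As $Q$ has odd order, $M$ has exactly one fixed point, and the tangent representation there is $V$. For the same reason the isotropy groups act trivially on the fibers of $L$, so $L$ is pulled back from $M/Q$ and $L-1$ is nilpotent in $KO_G(M)$. From $(L-1)^2=-2(L-1)$ we see that $L-1$ has $2$-power order. Since $TM\oplus\Real\cong(V\oplus\Real)\otimes L$, so does
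\[
 t=[TM]-V=(V+1)(L-1).
\]

We may therefore multiply $t$ by the element $y$ of Lemma~\ref{lem:y}. The class $V+yt$ is Sylow trivial, because $yt$ has $2$-power order and restricts to zero on $G_2$. The class $\delta=(y-1)t$ has $\delta^{N_p}=0$ and vanishes at the fixed point. Let $\zeta$ be the bundle given by Lemma~\ref{lem:subtract}. The tangent bundle of $D(\zeta)$ has class $V+yt+kR$, so $D(\zeta)$ satisfies (3).
\end{proof}

Two elements of $G$ are {\em real conjugate} if one is conjugate to the other or to its inverse. Let $a_G$ be the number of real conjugacy classes of elements not of prime power order.

\begin{theorem}[Smith Equivalence]\label{thm:smith}
Let $G$ be an Oliver group and let $x\in RO(G)_{\cP}$.
\begin{enumerate}
\item If $x^{N_p}=0$ for all $p$, then $x\in\PSm(G)$.
\item If the Sylow $2$-subgroups of $G$ are not normal and $x^{N_2}=0$, then $x\in\PSm(G)$.
\item If the Sylow $2$-subgroups of $G$ are not normal and $G/N_2$ is elementary abelian, possibly trivial, then
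\[
 \PSm(G)=\{x\in RO(G)_{\cP}\mid x^{N_2}=0\}.
\]
This is a free abelian group of rank $a_G-c_G$, where $c_G$ is the number of cosets of $N_2$ containing an element not of prime power order.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x=V-W$, where $V$ and $W$ have no common summand. In case (1) they are $\cL$-free, and we apply Corollary~\ref{cor:Lfree} with $F$ a pair of points.

In case (2), $V^{N_2}=W^{N_2}=0$. Proposition~\ref{prop:onepoint} gives compact manifolds as in Theorem~\ref{thm:criterion}(3), each with one fixed point, with tangent representations $V\oplus kR$ and $W\oplus k'R$. Multiplying by disks, we may take $k=k'$. Because $V$ and $W$ agree on Sylow subgroups, the disjoint union has Sylow trivial tangent bundle. Theorem~\ref{thm:criterion} then gives a sphere with two fixed points and tangent representations $V\oplus mR$ and $W\oplus mR$.

For (3) we recall an argument of Morimoto \cite{Mo08b}. Let $Y^G=\{a,b\}$ and let $K$ have index $2$ in $G$. If $a$ and $b$ lie in the same component of $Y^K$, then $\dim(T_aY)^K=\dim(T_bY)^K$. If not, both dimensions are zero, since an involution on a closed connected manifold of positive dimension cannot have exactly one fixed point \cite[25.1]{CF}. So $T_aY-T_bY$ involves no one-dimensional representation. When $G/N_2$ is elementary abelian this says that its $N_2$-fixed part is zero.

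Finally, $RO(G)_{\cP}\otimes\Real$ is the space of functions on real conjugacy classes that vanish on elements of prime power order. The condition $x^{N_2}=0$ says that the sum of such a function over each coset of $N_2$ is zero, which imposes $c_G$ independent conditions.
\end{proof}

Laitinen conjectured that an Oliver group with $a_G\geq2$ always has a nonzero primary Smith set. This is false in general (\cite{Mo08b}, \cite{PSu09}), although there are only two nonsolvable exceptions \cite{PSu13}. For the groups in (3), solvable or not, we now have the correct statement: $\PSm(G)\neq0$ if and only if some coset of $N_2$ contains two real conjugacy classes of elements not of prime power order.

\section{Spheres and disks}

We now work out a case in which the manifolds $M_p$ of Theorem~\ref{thm:criterion} cannot be dispensed with. Here we need no assumption of nondegeneracy. We allow an involution to be the identity.

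\begin{theorem}\label{thm:S5}
The manifold $F$ is the fixed set of an action of $S_5$ on a sphere if and only if it is the fixed set of an involution on a closed manifold $M$ of constant dimension whose rational Pontryagin classes vanish.
\end{theorem}

\begin{proof}
Let $G=S_5$ and $N=N_2=A_5$, and note that $N_3=N_5=G$.

Suppose that $F=Y^G$ for a homotopy sphere $Y$, and let $M=Y^N$, with the action of $G/N$. If $M=Y^P$ for some Sylow subgroup $P$ of $N$, then $M$ is a rational homology sphere by Smith theory, and its rational Pontryagin classes vanish by the signature theorem.

Otherwise, each such $P$ fixes a point outside $M$. Let $V$ be the tangent representation at a point of $F$. Removing a disk and using Lemma~\ref{lem:acyclic}, we see that $[TY|M]-V$ has finite order in each $KO_P(M)$. Every element of $A_5$ has prime power order, so complex representations of $N$ are detected on Sylow subgroups. As $N$ acts trivially on $M$ and complexification is rationally injective, the map $KO_N(M)\to\prod_PKO_P(M)$ is rationally injective. So $[TY|M]-V$ has finite order in $KO_N(M)$. Its $N$-fixed part $[TM]-V^N$ then has finite order in $KO(M)$, as required.

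Conversely, let $M$ be as in the statement, of dimension $n$, and let $G$ act on it through $G/N$. The class $t=[TM]-n\in KO_G(M)$ has finite order when restricted to $N$. Let $J$ be the group of all classes $\eta^N$, where $\eta\in KO_G(M)$ is Sylow trivial with model $0$. We claim that $t\in J$.

Let $H=S_3\times S_2\leq G$. Let $u=1+\mathrm{sgn}-\lambda\in RO(S_3)$, where $\lambda$ is the two-dimensional irreducible representation. Let $C\leq N$ be a subgroup of order $2$. Writing $\epsilon$ for the sign representation of $S_2$ or of $C$, define
\[
 y_1=\ind_H^Gu,\qquad y_2=\ind_H^G(u(1-\epsilon)),\qquad y_3=\ind_C^G(1-\epsilon).
\]
Then $y_1$ vanishes on $2$-subgroups, $y_2$ vanishes on all Sylow subgroups, and $y_3$ vanishes on subgroups of odd order. If $\sigma$ is the sign representation of $G$, Frobenius reciprocity gives
\[
 y_1^N=1,\qquad y_2^N=1-\sigma,\qquad y_3^N=1+\sigma.
\]

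The class $y_1t$ restricts to zero on $G_2$. It restricts to elements of finite order on $G_3$ and $G_5$, since these lie in $N$. So some odd multiple of $y_1t$ is Sylow trivial with model $0$, and an odd multiple of $t$ lies in $J$.

The class $(y_2+y_3)t$ restricts to zero on $G_3$ and $G_5$. It restricts to an element of finite order on $G_2$, since $y_3t=\ind_C^G((1-\epsilon)\res_Ct)$ has finite order. So its product with some power of $2$ is Sylow trivial with model $0$. As $((y_2+y_3)t)^N=2t$, we have $2^jt\in J$ for some $j$. This proves the claim.

Choose a Sylow trivial $\eta$ with $\eta^N=t$, and apply Lemma~\ref{lem:subtract} to $\delta=\eta-t$. The manifold $D(\zeta)$ has fixed set $F$ and tangent class $n+\eta+kR$, so satisfies Theorem~\ref{thm:criterion}(3).
\end{proof}

\begin{corollary}
$\CP^2$ is the fixed set of an action of $S_5$ on a disk, but is not the fixed set of any action of $S_5$ on a homotopy sphere.
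\end{corollary}

\begin{proof}
The Oliver group $S_5$ contains the dihedral group $S_3\times S_2$ of order $12$, so the first statement follows from \cite{Ol96}.

Suppose that $\CP^2$ is the fixed set of an involution on $M$ as in the theorem, with normal bundle $\nu$ of rank $k$. The group $\widetilde{KO}(\CP^2)$ is infinite cyclic and is detected by $p_1$. Hence $\nu$ is stably inverse to $T\CP^2$. In particular, $k>0$ and the dual Stiefel--Whitney class $\bar w_4(\nu)=w_4(\CP^2)$ is nonzero. If $c$ is the first Stiefel--Whitney class of the tautological line bundle over the projective bundle $P(\nu)$, then
\[
 \langle c^{k+3},[P(\nu)]\rangle=\langle\bar w_4(\nu),[\CP^2]\rangle\neq0.
\]
But, as in \cite{CF}, $P(\nu)$ bounds the orbit space of the complement of an open tubular neighborhood of $\CP^2$ in $M$. The class $c$ extends over that orbit space, so the number on the left is zero, a contradiction.
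\end{proof}

\section{Miscellaneous remarks}

\subsection{Degenerate actions}
If an action on a homotopy sphere $Y$ with fixed set $F$ is degenerate, then $Y^{G_p}\subset Y^{N_q}$ for some $p$ and $q$. In that case $F$ is the fixed set of the $q$-group $G/G_pN_q$ acting on the mod $p$ homology sphere $Y^{G_p}$. Actions that factor through a quotient of prime power order are of this kind. Theorem~\ref{thm:criterion} does not describe the fixed point data of degenerate actions, and our methods say nothing about groups that are not Oliver groups.

\subsection{Other Smith sets}
Some hypothesis on $G$ is needed in Theorem~\ref{thm:smith}(3), because the primary Smith set is not always closed under addition (see \cite{Mo16}). For the remaining Oliver groups, part (1) of that theorem gives a lower bound, and Theorem~\ref{thm:criterion} reduces the nondegenerate case to a question about closed $G/N_p$-manifolds with two fixed points. We have not computed the answer to that question in general.

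\backmatter
\end{document}
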